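\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Piecewise linear systems with an algebraic separation]
{Almost cubic growth and finiteness of the number of limit cycles of
piecewise linear systems with an algebraic line of separation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\LL(n)$ be the maximum number of crossing limit cycles of a
planar piecewise linear differential system whose two pieces are
separated by a branch of an algebraic curve of degree $n$. Gasull
asked for better lower bounds for $\LL(n)$, and the best one known is
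quadratic in $n$. We prove that $\LL(n)\ge n^{3-o(1)}$, even if both
linear systems are centers. We also prove that $\LL(n)$ is finite for
every $n$, with $\LL(n)\le 2^{O(n^4)}$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

Piecewise linear differential systems have served as models of
switching devices since the early days of the theory of oscillations,
see the books \cite{AVK} and \cite{dB}. Each linear piece can be
integrated, and all the difficulty lies in joining the resulting
arcs. In particular it is hard to count the {\it limit cycles}, that
is, the isolated periodic orbits.

\smallskip

The most studied systems have two pieces separated by a straight
line. Huan and Yang \cite{HY} found numerically one with three limit
cycles, and Llibre and Ponce \cite{LP} proved that these cycles
exist. Euz\'ebio and Llibre \cite{EL} obtained the upper bound three
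when an equilibrium lies on the line. They wrote the closing
equations of a periodic orbit in terms of its flight times, and
reduced them to a linear combination of the functions of a Chebyshev
system. Carmona, Fern\'andez-S\'anchez and Novaes \cite{CFN} proved
the general upper bound eight, and a recent preprint of Xu and Yu
\cite{XY} lowers it to three. If the separation curve is arbitrary
there is no bound, as Braga and Mello \cite{BM} and Novaes and Ponce
\cite{NP} showed. This paper deals with algebraic separation curves,
whose degree plays the role that the degree of the vector field has
in Hilbert's 16th problem.

\smallskip

Let $h\ne 0$ be a real polynomial in two variables. A {\it branch} of
the curve $h=0$ is a closed set $\Sigma\subset\{h=0\}$ which is a
$C^1$ submanifold of $\R^2$ diffeomorphic to $\R$. Its complement has
two components $S^+$ and $S^-$. We consider the systems
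\begin{equation}\label{e1}
\dot z=X(z)\quad\mbox{if } z\in S^+,\qquad
\dot z=Y(z)\quad\mbox{if } z\in S^-,
\end{equation}
where the vector fields $X$ and $Y$ have degree at most one. A point
of $\Sigma$ is a {\it sewing point} if there $X$ and $Y$ are
transverse to $\Sigma$ and point to the same side. A periodic orbit
is {\it crossing} if it meets $\Sigma$ only at sewing points. We
denote by $\LL(n)$ the supremum of the number of crossing limit
cycles of the systems \eqref{e1} with $\deg h\le n$.

\smallskip

Gasull, Torregrosa and Zhang \cite{GTZ} proved that $\LL(2)\ge 4$ and
$\LL(n)\ge[n/2]$. Problem 18 of Gasull's list \cite{Ga} asks for
better lower bounds. For cubic curves Bastos, Buzzi, Llibre and
Novaes \cite{BBLN} found seven limit cycles, and Andrade, Cespedes,
Cruz and Novaes \cite{ACCN} found eight. The best general result, and
the closest to ours, is due to Novaes \cite{No}, who proved that
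$\LL(n)$ grows at least like $n^2$. This is also the order of the
number of parameters of system \eqref{e1}. We are not aware of any
earlier upper bound for $\LL(n)$ with $n\ge 2$. Table \ref{T1}
collects these facts.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $n=1$ & $n=2$ & $n=3$ & $n$ large\\
\hline\hline
lower bound & 3 & 4 & 8 & $c\,n^2$\\
upper bound & 3 & -- & -- & --\\
\hline
\end{tabular}
\end{center}
\medskip
\caption{Previous bounds for $\LL(n)$.}\label{T1}
\end{table}

Our first result shows that the growth of $\LL(n)$ is not quadratic.

\begin{theorem}\label{t1}
There is a constant $C$ such that, for all sufficiently large $n$,
\[
\LL(n)\ge n^3\exp\left(-C(\log n)^{2/3}(\log\log n)^{1/3}\right).
\]
The systems giving this bound can be chosen so that $X$ and $Y$ are
linear centers, the limit cycles are nested, and $\Sigma$ is a
connected component of $\{h=0\}$ on which $\nabla h\ne 0$.
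\end{theorem}

Some authors use the whole curve $h=0$ as the discontinuity set, with
$X$ acting in $\{h>0\}$ and $Y$ in $\{h<0\}$. The cycles that we
construct are also crossing limit cycles of that system, so the lower
bound holds with either convention.

\smallskip

Our second result solves the finiteness part of Hilbert's 16th
problem for the systems \eqref{e1}.

\begin{theorem}\label{t2}
The number $\LL(n)$ is finite for every $n$, and
\[
\log_2\LL(n)\le 2n^4+O(n^2\log n).
\]
\end{theorem}

Theorems \ref{t1} and \ref{t2} are proved in sections \ref{s4} and
\ref{s5}. Theorem \ref{t1} is asymptotic and does not improve Table
\ref{T1} for small $n$. We do not know whether $\LL(n)$ is bounded by
a polynomial in $n$.

\smallskip

As in \cite{EL}, the proof of Theorem \ref{t1} reduces the closing
equation to a linear combination in a Chebyshev system. If the
coefficients are independent, this gives about one limit cycle for
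each parameter. To get more, we build $n^{2-o(1)}$ families of orbits
whose closing equations are different partial sums of the same
$n^{1-o(1)}$ functions, and we make every one of these sums have
$n^{1-o(1)}$ zeros. Two tools are needed. The first is a pair of
canonical blocks whose transition maps are known exactly, see section
\ref{s2}. The second is a simultaneous interpolation property of
Chebyshev systems, based on ideas from coding theory, see section
\ref{s3}.

\smallskip

For smooth polynomial vector fields, one perturbation was made to
produce limit cycles in many period annuli by Christopher and Lloyd
\cite{CL}, and recently by Qin and Sun \cite{QS}. The preprints
\cite{LQS} and \cite{Lu} give lower bounds with exponents larger than
two for the classical Hilbert numbers, and \cite{OA} announces that
these numbers are finite. Those works concern vector fields of high
degree, and we do not use their results. For Theorem \ref{t2} we
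apply Khovanskii's theory \cite{Kh} to the closing equations. This
theory was used for other piecewise linear systems in \cite{CFN},
\cite{BT} and \cite{CJLL}. What must be added here are bounds for the
number of arcs of a cycle and for their flight times.

\section{Canonical blocks}\label{s2}

We call a real polynomial $B(\rho)$ {\it admissible} if
\[
|B|\le \tfrac14 \ \mbox{ and }\ |B'|\le\tfrac14 \ \mbox{ on }[-3,3],
\qquad B<0 \ \mbox{ on } [-3,3]\setminus(0,1).
\]
Then $P(\rho)=\rho+B(\rho)$ is strictly increasing on $[-3,3]$ and
fixes the zeros of $B$. So, within this interval, it maps each
component of $\{B>0\}$ onto itself, and both $P$ and $P^{-1}$
preserve the sign of $B$. Therefore
\[
G_B(\rho)=\begin{cases}
P(P(\rho)) & \mbox{if } B(\rho)>0,\\
\rho & \mbox{if } B(\rho)\le 0,
\end{cases}
\]
is an increasing homeomorphism of $[0,1]$. A {\it word} of length $M$
and degree at most $D$ is a composition of $M$ maps $G_B^{\pm1}$,
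where the polynomials $B$ are admissible and have degree at most $D$.
A {\it bracket} of a word $W$ is a compact interval contained in
$(0,1)$ at whose endpoints $W(\rho)-\rho$ takes nonzero values of
opposite signs.

\smallskip

Given four polynomials $q_i(\rho)$, put
$Q(u,\rho)=\prod_{i=1}^4(u-q_i(\rho))$ and consider the system
\begin{equation}\label{e2}
(\dot u,\dot\rho)=(1,0)\quad\mbox{if } Q>0,\qquad
(\dot u,\dot\rho)=(1,1)\quad\mbox{if } Q<0.
\end{equation}
The {\it canonical blocks} of $G_B$ and $G_B^{-1}$, and their {\it
shifts} $\tau$, are defined by
\[
\begin{array}{lll}
G_B: & (q_1,\dots,q_4)=\big(0,\,-B(\rho),\,1-B(\rho),\,2\big),
& \tau=1,\vspace{0.15cm}\\
G_B^{-1}: & (q_1,\dots,q_4)=\big(-1,\,0,\,-B(\rho-1),\,1-B(\rho-2)\big),
& \tau=2.
\end{array}
\]

\begin{lemma}\label{l1}
Let $g=G_B^{\pm1}$, and let $\rho_0\in(0,1)$ satisfy
$B(\rho_0)\ne0$. In the canonical block of $g$, the orbit of
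\eqref{e2} through $(-4,\rho_0)$ stays in $0<\rho<3$ and reaches the
point $(4,g(\rho_0)+\tau)$. It meets $Q=0$ at exactly four points,
which are regular points of this curve and sewing points.
\end{lemma}

\begin{proof}
Write $\rho_j=P^j(\rho_0)$ and $b_j=B(\rho_j)$. Then
$\rho_{j+1}=\rho_j+b_j$, and $b_j$ has the sign of $b_0$ for
$|j|\le2$. Consider the polygonal path that starts and ends
horizontally and has the following vertices:
\[
\begin{array}{lllll}
G_B,\ b_0>0: & (-b_0,\rho_0), & (0,\rho_1), & (1-b_1,\rho_1), &
(2,\rho_2+1);\vspace{0.1cm}\\
G_B,\ b_0<0: & (0,\rho_0), & (-b_{-1},\rho_{-1}), &
(1-b_{-1},\rho_{-1}), & (2,\rho_0+1);\vspace{0.1cm}\\
G_B^{-1},\ b_0>0: & (-1,\rho_0), & (-b_{-1},\rho_{-1}+1), &
(0,\rho_{-1}+1), & (1-b_{-2},\rho_{-2}+2);\vspace{0.1cm}\\
G_B^{-1},\ b_0<0: & (-1,\rho_0), & (0,\rho_0+1), &
(-b_0,\rho_0+1), & (1-b_0,\rho_0+2).
\end{array}
\]
In each row the abscissas increase strictly, the successive slopes
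are $0,1,0,1,0$, and the four vertices lie on the four graphs
$u=q_i(\rho)$, one on each. The path is contained in $0<\rho<3$,
where $|q_i'|\le 1/4$. There every function $u-q_i(\rho)$ has positive
derivative along both $(1,0)$ and $(1,1)$, so it vanishes only once
on the path. Hence $Q$ vanishes on the path only at the vertices,
which are regular sewing points, and changes sign at each of them.
Thus the path is the orbit.
\end{proof}

\section{Chebyshev systems and recovery sets}\label{s3}

The smooth functions $f_0,\dots,f_k$ form an {\it extended Chebyshev
system} on an interval $I$ if no nontrivial linear combination of
them has more than $k$ zeros in $I$, counted with multiplicity. Given
$k$ distinct points of $I$, some nontrivial combination vanishes at
all of them, and then these zeros are simple. We shall only need the
system $1,\rho,\dots,\rho^k$.

\smallskip

The next lemma prescribes the zeros of many sums at once. In the
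language of coding theory the sets $A_{\al,e}$ are disjoint recovery
sets of a locally decodable code, a notion introduced by Katz and
Trevisan \cite{KT}. The construction is a variant of the matching
vector codes of Yekhanin \cite{Ye} and Efremenko \cite{Ef}. Lattice
points on a sphere were used by Behrend \cite{Be}, and for such codes
by Dvir, Gopalan and Yekhanin \cite{DGY}. We split these points into
digits in order to keep the modulus small.

\smallskip

For an integer $J\ge2$ we set
\begin{equation}\label{e3}
\ell=J^2,\qquad p=\ell^{J+2},\qquad m=p^{\ell+1},\qquad
t=p^{\ell-J},\qquad d=\ell^{J\ell-2J-1}.
\end{equation}
Note that each of $\log m$, $\log t$ and $\log d$ is
\begin{equation}\label{e4}
2J^3\log J+O(J^2\log J).
\end{equation}

\begin{lemma}\label{l2}
There are a set $V$ with $d$ elements, a set $A$ with $m$ elements
and, for each $\al\in V$, pairwise disjoint subsets
$A_{\al,1},\dots,A_{\al,t}$ of $A$ with the following property. Let
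$f_0,\dots,f_k$ be an extended Chebyshev system on $I$, and let
$I_\al$, $\al\in V$, be nonempty open subintervals of $I$. Then there
are linear combinations $\theta_a$, $a\in A$, of $f_0,\dots,f_k$ such
that
\[
\sum_{a\in A_{\al,e}}\theta_a
\]
has $k$ simple zeros in $I_\al$ for every $\al\in V$ and
$e=1,\dots,t$.
\end{lemma}

\begin{proof}
The squared Euclidean norm takes at most $\ell^{2J+1}$ values on
$\{0,\dots,\ell^J-1\}^\ell$. So this cube contains a set $V$ of $d$
vectors of equal norm. We expand each $\al\in V$ in base $\ell$,
\[
\al=\sum_{j=0}^{J-1}\ell^j\al^{(j)},\qquad
\al^{(j)}\in\{0,\dots,\ell-1\}^\ell.
\]
Let $\Gamma_\al$ be the subgroup of $(\Z/p\Z)^\ell$ generated by the
vectors $\al^{(j)}$. It has at most $p^J$ elements, so we can choose
$t$ distinct cosets $\Gamma_{\al,1},\dots,\Gamma_{\al,t}$ of it. Put
\[
A=(\Z/p\Z)^\ell\times\Z/p\Z,\qquad
A_{\al,e}=\{(z,-z\cdot\al): z\in\Gamma_{\al,e}\}.
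\]

If $\be\in V$ and $\be\ne\al$, then
$\al\cdot(\be-\al)=-|\be-\al|^2/2\ne0$. Hence one of the integers
$\al^{(j)}\cdot(\be-\al)$ is not zero. Its absolute value is less
than $\ell\cdot\ell\cdot\ell^J=p$, so it is not zero modulo $p$.
Therefore the character $z\mapsto\exp(2\pi i\,z\cdot(\be-\al)/p)$ is
nontrivial on $\Gamma_\al$, and its sum over any coset of
$\Gamma_\al$ vanishes.

\smallskip

For each $\be\in V$ take a linear combination $\eta_\be$ of
$f_0,\dots,f_k$ with $k$ simple zeros in $I_\be$, and define
\[
\theta_{(z,s)}=\sum_{\be\in V}
\cos\Big(\frac{2\pi(z\cdot\be+s)}{p}\Big)\,\eta_\be .
\]
Then
\[
\sum_{a\in A_{\al,e}}\theta_a=\sum_{\be\in V}\eta_\be
\sum_{z\in\Gamma_{\al,e}}\cos\Big(\frac{2\pi\,z\cdot(\be-\al)}{p}\Big)
=|\Gamma_\al|\,\eta_\al. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

Fix $J\ge2$, the numbers \eqref{e3} and the sets of Lemma \ref{l2}.
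Let $\nu$ be the least integer with $2^\nu>t$, and put
\begin{equation}\label{e5}
M=m(6\nu+2),\qquad D=3d,\qquad N=d^2t.
\end{equation}
The proof has six steps. In Steps 1 and 2 we construct a word of
length $M$ and degree at most $D$ with $N$ disjoint brackets. In
Steps 3, 4 and 5 we turn it into a system \eqref{e1} with $\deg
h=O(M+D)$ and at least $N-MD$ limit cycles. In Step 6 we choose $J$.

\bigskip

\noindent{\bf Step 1}: {\it Words that select an interval.} Take
distinct points $c_\al\in(0,1)$, $\al\in V$, and write
$I_\al(r)=(c_\al-r,c_\al+r)$. Fix $r_0>0$ such that the intervals
$I_\al(r_0)$ have pairwise disjoint closures contained in $(0,1)$.
For $V'\subset V$ and $0<r\le r_0$ let
\[
\Omega_{V',r}(\rho)=-\prod_{\al\in V'}\big((\rho-c_\al)^2-r^2\big).
\]
This polynomial has degree at most $2d$, and it is positive exactly
on the intervals $I_\al(r)$ with $\al\in V'$. For small $\delta>0$
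the polynomial $\delta\Omega_{V',r}$ is admissible. The map
$G_{\delta\Omega_{V',r}}$ sends each of those intervals onto itself
without fixed points, and it is the identity elsewhere.

\smallskip

For each $V'\subset V$ fix one such map
$T_{V'}=G_{\delta\Omega_{V',r_0}}$. Since $T_{V'}(c_\al)\ne c_\al$
for $\al\in V'$, we can choose $0<r_1<r_0$ so small that the
intervals $C_\al=I_\al(r_1)$ satisfy
\begin{equation}\label{e6}
T_{V'}(C_\al)\subset I_\al(r_0)\setminus C_\al
\qquad\mbox{whenever }\al\in V'.
\end{equation}

Next let $\psi_i=G_{\delta_i\Omega_{V,r_1}}$ for $i=1,\dots,\nu$. For
an integer $0\le e<2^\nu$ with binary digits $e_1,\dots,e_\nu$ put
\[
\phi_e=\psi_1^{e_1}\circ\cdots\circ\psi_\nu^{e_\nu}.
\]
These maps send each $C_\al$ onto itself. We choose
$\delta_1,\dots,\delta_\nu>0$ successively so that, for every $\al$,
the $2^\nu$ points $\phi_e(c_\al)$ are distinct. To see that this is
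possible, suppose that the $2^{i-1}$ homeomorphisms
$\phi=\psi_1^{e_1}\circ\cdots\circ\psi_{i-1}^{e_{i-1}}$ take distinct
values at $c_\al$. Then $\phi(\psi_i(c_\al))$ differs from
$\phi(c_\al)$ and tends to it as $\delta_i\to0$, so a small
$\delta_i$ gives $2^i$ distinct points. Now fix $0<r_2<r_1$ so small
that, with $I_\al=I_\al(r_2)$,
\begin{equation}\label{e7}
\mbox{the intervals $\phi_e(I_\al)$, $\al\in V$, $0\le e<2^\nu$, are
pairwise disjoint.}
\end{equation}

On $C_\al$ the word $T_{V'}^{-1}\circ\psi_i\circ T_{V'}$ coincides
with $\psi_i$ if $\al\notin V'$, because then $T_{V'}$ is the
identity on $C_\al$. If $\al\in V'$ this word is the identity on
$C_\al$, by \eqref{e6}.

\smallskip

For $a\in A$ and $\al\in V$ define $e(a,\al)=e$ if $a\in A_{\al,e}$,
and $e(a,\al)=0$ if $a$ belongs to none of these sets. Let $V(a,i)$
be the set of those $\al$ for which the $i$th binary digit of
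$e(a,\al)$ is $0$. Then
\[
\Phi_a=\big(T_{V(a,1)}^{-1}\circ\psi_1\circ T_{V(a,1)}\big)\circ\cdots
\circ\big(T_{V(a,\nu)}^{-1}\circ\psi_\nu\circ T_{V(a,\nu)}\big)
\]
is a word of length $3\nu$ and degree at most $2d$, and
\begin{equation}\label{e8}
\Phi_a=\phi_{e(a,\al)}\quad\mbox{on } C_\al,\quad\mbox{for every }
\al\in V.
\end{equation}

\bigskip

\noindent{\bf Step 2}: {\it The closing equations.} We apply Lemma
\ref{l2} to the system $1,\rho,\dots,\rho^d$ and the intervals
$I_\al$, and we obtain polynomials $\theta_a$ of degree at most $d$.
Write $\Omega=\Omega_{V,r_2}$, and take a constant $c$ larger than
all the $|\theta_a|$ on $[-3,3]$. For small $\e>0$ the polynomials
$\e(c+\theta_a)\Omega$ and $\e c\Omega$ are admissible. The word
\[
E_a=G_{\e(c+\theta_a)\Omega}\circ G_{\e c\Omega}^{-1}
\]
is the identity outside the intervals $I_\al$ and maps each of them
onto itself. Uniformly on them,
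\begin{equation}\label{e9}
E_a(\rho)=\rho+2\e\,\Omega(\rho)\theta_a(\rho)+O(\e^2).
\end{equation}
Let $W$ be the composition, in any fixed order, of the $m$ words
$\Phi_a\circ E_a\circ\Phi_a^{-1}$. It has length $M$ and degree at
most $D$.

\smallskip

Fix $\al\in V$ and $1\le e\le t$. If $a\notin A_{\al,e}$, then by
\eqref{e7} and \eqref{e8} the map $\Phi_a^{-1}$ sends
$\phi_e(I_\al)$ into $C_\al\setminus I_\al$. So $\Phi_a\circ
E_a\circ\Phi_a^{-1}$ is the identity on $\phi_e(I_\al)$. If $a\in
A_{\al,e}$, it coincides on $\phi_e(I_\al)$ with $\phi_e\circ
E_a\circ\phi_e^{-1}$, and it preserves this interval. Consequently
the restriction of $\phi_e^{-1}\circ W\circ\phi_e$ to $I_\al$ is the
composition of the maps $E_a$ with $a\in A_{\al,e}$. From \eqref{e9}
we get
\begin{equation}\label{e10}
\phi_e^{-1}\big(W(\phi_e(\rho))\big)-\rho=
2\e\,\Omega(\rho)\sum_{a\in A_{\al,e}}\theta_a(\rho)+O(\e^2),
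\qquad \rho\in I_\al.
\end{equation}
Here $\Omega>0$, and the sum has $d$ simple zeros in $I_\al$. We
enclose them in disjoint compact subintervals of $I_\al$ at whose
endpoints the sum has opposite signs. Since $\phi_e$ is increasing,
it maps these subintervals to brackets of $W$ when $\e$ is small. We
fix an $\e$ that works for all the $dt$ pairs $(\al,e)$. By
\eqref{e7} the word $W$ has $N=d^2t$ pairwise disjoint brackets.

\smallskip

Write $W=g_M\circ\cdots\circ g_1$ with $g_j=G_{B_j}^{\pm1}$. There
are at most $MD$ points $\rho\in[0,1]$ such that
$B_j(g_{j-1}\circ\cdots\circ g_1(\rho))=0$ for some $j$. We discard
the brackets containing one of them. At least $N-MD$ brackets remain,
and we denote their union by $\mathcal B$.

\bigskip

\noindent{\bf Step 3}: {\it A curve of low degree made of all the
blocks.} Let $\tau_j$ be the shift of the canonical block of $g_j$,
and put $\sigma_j=\tau_1+\cdots+\tau_j\le 2M$, with $\sigma_0=0$. Let
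$q_{j1},\dots,q_{j4}$ be the polynomials of that block evaluated at
$\rho-\sigma_{j-1}$, and let $k_{ji}=(i-1)\tau_j/2$. We define
\[
Q_j^+(u,\rho)=\prod_{i=1}^4(u-q_{ji}(\rho)),\qquad
Q_j^-(u,\rho)=\prod_{i=1}^4(u-k_{ji}).
\]
The set $Q_j^-<0$ consists of two vertical strips of total width
$\tau_j$. The cycles will cross the blocks $Q_j^+$ in the upper
half--plane and come back through the blocks $Q_j^-$ in the lower
one.

\smallskip

For a large parameter $R$ we put
\[
\rho=\frac{y^2-R^2}{2R},\qquad \chi=\frac{R+y}{2R},\qquad K=R+2M+3,
\]
and we call $\rho$ the {\it height} of the point $(x,y)$. Points of
height at most $2M+2$ satisfy $|y|<K$. Let
\[
Q_j(u,y)=\Big(1+\frac1R\frac{\partial}{\partial u}\Big)^3
\prod_{i=1}^4\big(u-\chi\,q_{ji}(\rho)-(1-\chi)k_{ji}\big).
\]
This polynomial is monic of degree $4$ in $u$, and it has degree at
most $8D+4$ in $y$.

\smallskip

For every real $y$ its four roots in $u$ are real and simple. This is
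a device of Nuij \cite{Nu}. Indeed, if a nonconstant polynomial $f$
has only real roots, then $f'/f=-R$ has one simple solution between
any two consecutive distinct roots of $f$, and another to the left of
all of them. So $f+f'/R$ has only real roots, the old multiplicities
drop by one, and the new roots are simple.

\smallskip

On the half--planes $\pm y>0$ we have
$\chi=\big(1\pm\sqrt{1+2\rho/R}\,\big)/2$. Hence, in the coordinates
$(u,\rho)$ of these half--planes,
\begin{equation}\label{e11}
Q_j\to Q_j^{\pm}\quad\mbox{in $C^1$ on compact sets, as } R\to\infty,
\end{equation}
and the roots in $u$ converge uniformly for bounded $\rho$.

\smallskip

Multiplying translates of the $Q_j$ would give a degree of order
$MD$. Instead we put $x_j=j\Delta$ and
\[
F(x,y)=\prod_{j=1}^M(x-x_j)^4\,\Big(1+\sum_{j=1}^M
\frac{Q_j(x-x_j,y)-(x-x_j)^4}{(x-x_j)^4}\Big).
\]
This is a polynomial, monic of degree $4M$ in $x$ and of degree at
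most $8D+4$ in $y$. With $u=x-x_j$ we have
\begin{equation}\label{e12}
\frac{F(x,y)}{\prod_{i\ne j}(x-x_i)^4}=Q_j(u,y)+u^4\sum_{i\ne j}
\frac{Q_i(x-x_i,y)-(x-x_i)^4}{(x-x_i)^4}.
\end{equation}
Given $R$, take $U\ge4$ such that all the roots of the
$Q_j(\cdot,y)$ with $|y|\le K$ lie in $[1-U,U-1]$. The numerators in
the last sum have degree at most $3$ in $x-x_i$. So the last term of
\eqref{e12} tends to zero in $C^1$ on $|u|\le U$, $|y|\le K$, as
$\Delta\to\infty$. We choose $\Delta>2U+2$, depending on $R$, so that
\begin{itemize}
\item[(a)] the $C^1$ norm of that term is less than $1/R$, and
\item[(b)] for $|y|\le K$ and every $j$, the polynomial $F(x_j+u,y)$
has four distinct real roots in $u$, which are within $1/R$ of the
four roots of $Q_j(u,y)$.
\end{itemize}
The $4M$ roots given by (b) are all the roots of $F(\cdot,y)$.
Finally we set
\[
\Lambda=R(x_M+U),\qquad H(x,y)=x(2\Lambda-x)F(x,y).
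\]
For $|y|\le K$ the polynomial $H(\cdot,y)$ has degree $4M+2$, leading
coefficient $-1$, and only real simple roots.

\bigskip

\noindent{\bf Step 4}: {\it The return map.} Consider the vector
fields
\[
X_0=\Big(\frac yR,\,0\Big)\ \mbox{ in } \{H>0\},\qquad
Y=\Big(\frac yR,\,1-\frac x\Lambda\Big)\ \mbox{ in } \{H<0\}.
\]
Their orbits move to the right if $y>0$ and to the left if $y<0$.
They satisfy $d\rho/dx=0$ and $d\rho/dx=1-x/\Lambda$, respectively,
and $|x/\Lambda|\le1/R$ for $|x-x_j|\le U$. Thus, by \eqref{e11} and
(a), near $x=x_j$ the vector fields and a defining function of the
discontinuity set converge in $C^1$ as $R\to\infty$. In $y>0$ the
limit is system \eqref{e2} with $Q=Q_j^+$. In $y<0$ it is system
\eqref{e2} with $Q=Q_j^-$ and the time reversed.

\smallskip

We use the following consequence of the implicit function theorem. A
compact family of orbit arcs which meet the discontinuity set only at
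regular sewing points persists under $C^1$ small changes of the
vector fields and of the defining function. Moreover its transition
map changes little, and it is analytic if the data are analytic.

\smallskip

Let $R$ be large, and follow the orbit that starts on the half--line
$x=1$, $y>0$ at a height $\rho_0\in\mathcal B$. By Lemma \ref{l1},
the definition of $\mathcal B$ and induction on $j$, it crosses the
strip $|x-x_j|\le4$ through four regular sewing points, and leaves it
at the height
\[
g_j\circ\cdots\circ g_1(\rho_0)+\sigma_j+o(1),
\]
uniformly on $\mathcal B$. Outside these strips, and until
$x=2\Lambda$, it does not meet $H=0$ and its height is constant. This
follows from (b), because the roots of $Q_j^+$ lie in $[-1,2]$ when
$0\le\rho-\sigma_{j-1}\le3$.

\smallskip

The orbits of $Y$ are the ellipses
$y^2/R+(x-\Lambda)^2/\Lambda=\mbox{constant}$. So the orbit goes from
a point $(2\Lambda,y)$ to $(2\Lambda,-y)$ along an arc contained in
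the set $x\ge2\Lambda$, $|y|<K$. Then it moves to the left. The roots
of $Q_j^-$ are simple and lie in $[0,3]$, so the orbit crosses the
$j$th strip through four regular sewing points and loses there the
height $\tau_j+o(1)$. It arrives at $x=0$ with height
$W(\rho_0)+o(1)$. An elliptic arc in $x\le0$, $|y|<K$, takes it to
the symmetric point of the upper half--plane, and from there it
returns to $x=1$.

\smallskip

Hence the first return map converges to $W$ uniformly on $\mathcal
B$. We fix $R$ so large that the displacement has opposite signs at
the endpoints of each bracket of $\mathcal B$. The orbit arcs just
described fill a compact subset of $|y|<K$. Therefore the same
conclusion holds, for all small $\mu>0$, for the system given by $X$
in $\{h>0\}$ and $Y$ in $\{h<0\}$, where
\begin{equation}\label{e13}
h(x,y)=(K^2-y^2)H(x,y)-\mu y,\qquad X=\Big(\frac yR,\,-\mu x\Big).
\end{equation}
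Both $X$ and $Y$ are linear centers, and $\deg h\le 4M+8D+8$.

\smallskip

On each bracket of $\mathcal B$ the displacement is analytic and
changes sign, so it has an isolated zero. This gives at least $N-MD$
crossing limit cycles contained in $|y|<K$. Each of them crosses the
half--line $x=1$, $y>0$ exactly once. So they are distinct, all of
them surround the point $(1,0)$, and they are nested.

\bigskip

\noindent{\bf Step 5}: {\it The branch.} We claim that, for small
$\mu>0$, the set
\[
\Sigma=\{(x,y): h(x,y)=0,\ |y|<K\}
\]
is a branch on which $\nabla h\ne0$. Since $h\ne0$ on the lines
$y=\pm K$, this set is open and closed in $\{h=0\}$.

\smallskip

For $|y|\le K$ the polynomial $H(\cdot,y)$ has $4M+1$ nondegenerate
critical points $\xi_1(y)<\cdots<\xi_{4M+1}(y)$, which depend
smoothly on $y$. The critical value $v_i(y)=H(\xi_i(y),y)$ is a
positive maximum for $i$ odd and a negative minimum for $i$ even. The
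equation of $\Sigma$ is
\[
H(x,y)=\omega(y),\qquad\mbox{where}\quad
\omega(y)=\frac{\mu y}{K^2-y^2}.
\]
Let $i$ be odd. The function $(K^2-y^2)v_i(y)/y$ is positive on
$(0,K)$, tends to infinity at $0$, and has a simple zero at $K$. So
for small $\mu$ the function $v_i-\omega$ has exactly one zero $y_i$
in $(-K,K)$. This zero is positive and simple, and $\omega<v_i$
exactly when $y<y_i$. In the same way, for $i$ even $v_i-\omega$ has
exactly one zero $y_i$, which is negative and simple, and
$\omega>v_i$ exactly when $y>y_i$.

\smallskip

Put $z_i=(\xi_i(y_i),y_i)$. The function $H$ is strictly monotone in
$x$ between consecutive critical points. Hence the part of $\Sigma$
in $\xi_i(y)\le x\le\xi_{i+1}(y)$ is a continuous graph over the
closed $y$--interval with endpoints $y_i$ and $y_{i+1}$, and it joins
$z_i$ to $z_{i+1}$. The parts in $x\le\xi_1(y)$ and in
$x\ge\xi_{4M+1}(y)$ are graphs over $(-K,y_1]$ and $(-K,y_{4M+1}]$,
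which end at $z_1$ and $z_{4M+1}$. So $\Sigma$ is a chain of arcs,
connected and not compact. On $\Sigma$ the derivative $h_x$ vanishes
only at the points $z_i$, and there $h_y\ne0$ because $y_i$ is a
simple zero. Thus $\Sigma$ is a closed smooth submanifold
diffeomorphic to $\R$, and the claim is proved.

\smallskip

The curve $\Sigma$ divides the band $|y|<K$ into two components. On
each of them $h$ has constant sign, and the two signs differ because
$\nabla h\ne0$ on $\Sigma$. We name the components $S^\pm$ of
$\R^2\setminus\Sigma$ according to these signs. Then system
\eqref{e1} coincides in the band with the system of Step 4, and it
has the limit cycles found there.

\bigskip

\noindent{\bf Step 6}: {\it The count.} We have proved that
$\LL(n_J)\ge N-MD$, where $n_J=4M+8D+8$. By \eqref{e4} and
\eqref{e5},
\[
\begin{array}{rl}
\log n_J=&2J^3\log J+O(J^2\log J),\vspace{0.1cm}\\
\log (MD)=&4J^3\log J+O(J^2\log J),\vspace{0.1cm}\\
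\log N=&6J^3\log J+O(J^2\log J).
\end{array}
\]
Given a large $n$, let $J$ be the largest integer with $n_J\le n$.
Since $n<n_{J+1}$, we also have $\log n=2J^3\log J+O(J^2\log J)$.
Therefore
\[
\log\LL(n)\ge\log(N-MD)\ge 3\log n-O(J^2\log J).
\]
Finally,
\[
J^2\log J=(J^3\log J)^{2/3}(\log J)^{1/3}
=O\big((\log n)^{2/3}(\log\log n)^{1/3}\big),
\]
and Theorem \ref{t1} follows.

\section{Proof of Theorem \ref{t2}}\label{s5}

Consider a system \eqref{e1} with $\deg h\le n$. We may assume that
$h$ has no repeated factors, so the curve $h=0$ has at most $n^2$
singular points. The crossing limit cycles are pairwise disjoint
simple closed curves, and hence at most $n^2$ of them contain a
singular point. Let $\ga$ be any of the others. It meets $\Sigma$,
because a linear system has no limit cycles, and it does so at a
finite even number $\kappa$ of points.

\smallskip

We shall use twice the following consequence of the Jordan curve
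theorem.
\begin{itemize}
\item[$(*)$] If a simple arc meets $\ga$ at finitely many points, and
$\ga$ crosses it at each of them, then at two points which are
consecutive on the arc $\ga$ crosses it in opposite directions.
\end{itemize}
The proof has three steps.

\bigskip

\noindent{\bf Step 1}: {\it We have $\kappa\le n^2+1$.} Let $c(s)$ be
a regular $C^1$ parametrization of $\Sigma$, and put
$w(s)=\det(c'(s),X(c(s)))$. At a sewing point the sign of $w$ gives
the direction of crossing. By $(*)$, between two points of $\ga$
which are consecutive on $\Sigma$ there is a zero $s_*$ of $w$ that
is a limit of values $s_i$ with $w(s_i)\ne0$. We may suppose that the
points $c(s_i)$ are regular points of $h=0$, and that they are zeros
of the same irreducible factor $f$ of $h$.

\smallskip

At these points $\nabla f\ne0$ and $\nabla f\cdot c'=0$, so $\nabla
f\cdot X\ne0$. Thus $f$ does not divide the polynomial $\nabla f\cdot
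X$, whose degree is at most $\deg f$. At $c(s_*)$ we still have $f=0$
and $\nabla f\cdot c'=0$, and $X$ is a multiple of $c'$. So $c(s_*)$
solves $f=\nabla f\cdot X=0$. By B\'ezout's theorem this system has
at most $(\deg f)^2$ solutions. Summing over the factors $f$ we get
$\kappa-1\le n^2$.

\bigskip

\noindent{\bf Step 2}: {\it The flight times.} Suppose that $X$ has
nonreal eigenvalues. After multiplying $X$ by a positive constant
they are $\lambda\pm i$. We claim that every arc of $\ga$ in $S^+$
has flight time less than $2\pi(n+2)$.

\smallskip

Assume that some arc does not. Take a ray from the equilibrium of $X$
which avoids the endpoints of this arc and is not contained in $h=0$.
The arc meets the ray at $n+2$ or more points. They are distinct,
because $\ga$ is simple, and they lie in $S^+$. They determine at
least $n+1$ consecutive segments of the ray, and at most $n$ of these
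meet $\Sigma$. So one of them is contained in $S^+$, and so is a
slightly longer segment. The field $X$ crosses the latter
transversally and always in the same direction, while $\ga$ meets it
at least twice. This contradicts $(*)$ and proves the claim. The same
argument applies to $Y$.

\bigskip

\noindent{\bf Step 3}: {\it The closing equations.} Let
$z_1,\dots,z_\kappa$ be the points of $\ga\cap\Sigma$ in the order in
which $\ga$ visits them, beginning with an entrance into $S^+$. Put
$z_{\kappa+1}=z_1$, and let $t_j$ be the flight time from $z_j$ to
$z_{j+1}$. Then
\begin{equation}\label{e14}
h(z_j)=0,\qquad z_{j+1}=Z_j(t_j,z_j),\qquad j=1,\dots,\kappa,
\end{equation}
where $Z_j$ is the flow of $X$ for $j$ odd and the flow of $Y$ for
$j$ even.

\smallskip

This solution of \eqref{e14} is isolated in $\R^{3\kappa}$. Indeed,
the curve $h=0$ coincides with $\Sigma$ near each $z_j$. So by
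transversality a nearby solution describes a crossing periodic orbit
close to $\ga$. That orbit must be $\ga$, and then the points and the
times are the same. Clearly different cycles give different
solutions.

\smallskip

The analytic functions $f_1,\dots,f_r$ on $\R^k$ form a {\it Pfaffian
chain} of degree $a$ if the first partial derivatives of each $f_i$
are polynomials of degree at most $a$ in the coordinates and in
$f_1,\dots,f_i$. We use the following form of Khovanskii's theorem,
see \cite{Kh} and \cite[Corollary 3.3]{GV}, where a slightly sharper
bound is given. The set of common zeros in $\R^k$ of finitely many
polynomials of degree at most $b$ in the coordinates and in
$f_1,\dots,f_r$ has at most
\begin{equation}\label{e15}
2^{r(r-1)/2+1}\big(2k(a+b)\big)^{k+r}
\end{equation}
connected components.

\smallskip

If the field of the $j$th arc has real eigenvalues $\lambda_1$ and
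$\lambda_2$, possibly equal or zero, then $Z_j$ is a polynomial of
degree at most $3$ in $z_j$, $t_j$, $e^{\lambda_1t_j}$ and
$e^{\lambda_2t_j}$. We put these two exponentials in the chain.

\smallskip

If its eigenvalues are $\lambda\pm i$, Step 2 allows us to write
$t_j=(4n+8)\arctan s_j$ with $s_j\in\R$. We put in the chain the
functions $w_j=1/(1+s_j^2)$ and $e^{\lambda t_j}$. Their derivatives
with respect to $s_j$ are $-2s_jw_j^2$ and $(4n+8)\lambda
w_je^{\lambda t_j}$. Since
\[
\cos t_j+i\sin t_j=\big(w_j(1+is_j)^2\big)^{2n+4},
\]
the flow $Z_j$ is a polynomial of degree at most $6n+14$ in $z_j$,
$s_j$ and these two functions.

\smallskip

So \eqref{e15} applies to system \eqref{e14} with $k=3\kappa$,
$r=2\kappa$, $a=3$ and $b=6n+14$. Every isolated solution is a
connected component of the set of solutions. Using Step 1 we conclude
that
\[
\LL(n)\le n^2+\sum_{\kappa=2}^{n^2+1}
2^{\kappa(2\kappa-1)+1}\big(6\kappa(6n+17)\big)^{5\kappa}.
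\]
The binary logarithm of the right--hand side is $2n^4+O(n^2\log n)$,
which proves Theorem \ref{t2}.

\end{document}
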